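\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\FPP}{FPP}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}

\title[Fixed-point proportion without martingales]{Fixed-point proportion of geometric iterated Galois groups without martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2026, Fari\~na-Asategui and Radi computed the fixed-point proportion of the geometric iterated Galois group of every tame polynomial: it is zero unless the polynomial is, up to sign and conjugation, a Chebyshev polynomial.

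We give a short proof of their theorem in full generality. A counting argument, based on the observation that almost every element fixes at most one end of the tree, replaces martingales and ergodic theory. The rest is Galois theory, Abhyankar's lemma and the Riemann-Hurwitz formula.
\end{abstract}

\maketitle

\section{Introduction}
\label{section: introduction}

Let $K$ be a field, $t$ a transcendental element over $K$ and $f\in K(x)$ a rational function of degree $d\ge 2$, with iterates $f^n$. We always assume that $f$ is \textit{tame}, i.e. that $\mathrm{char}(K)$ does not divide the local degree $e_f(z)$ at any critical point $z\in\PP^1(\overline K)$. As in \cite{FR}, the point $\infty$ counts as a critical point of a polynomial. The sets $\LL_n:=f^{-n}(t)$ are the levels of a $d$-regular rooted tree
$$\TT:=\bigsqcup_{n\ge 0}\LL_n,$$
in which the parent of a vertex $v$ is $f(v)$. The \textit{geometric iterated Galois group}
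$$G=G_\infty(\Ksep,f,t):=\Gal(\Ksep(\TT)/\Ksep(t))$$
acts on $\TT$ and on its \textit{ends}, the infinite paths starting at the root. If $\mu$ is the Haar probability measure of $G$, the \textit{fixed-point proportion} of $G$ is
$$\FPP(G):=\mu(\{g\in G: g\text{ fixes an end of }\TT\}).$$

Proportions of this kind go back to the work of Odoni on prime divisors of polynomial orbits \cite{Odoni}. They also control the number of periodic points of rational functions over finite fields; see \cite{BJKL,JKMT}. Jones introduced martingales to study them in \cite{JonesComp}. In \cite{JonesAMS}, see also the corrigendum \cite{FJR}, he applied this method to post-critically finite complex polynomials. He also computed the fixed-point proportion for $\pm T_d$, where the \textit{Chebyshev polynomial} $T_d$ is defined by $T_d(z+z^{-1})=z^d+z^{-d}$.

The problem was solved for all tame polynomials by Fari\~na-Asategui and Radi. To state their result, let $C_f$ be the set of critical points of $f$, let $P_f:=\bigcup_{n\ge1}f^n(C_f)$, and put
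$$\nu_f(z):=\lcm\{e_{f^n}(w): n\ge 1,\ f^n(w)=z\}\in\mathbb{N}\cup\{\infty\}.$$
One says that $f$ has a \textit{euclidean orbifold of type $(2,2,\infty)$} if $P_f$ consists of three points, at which $\nu_f$ takes the values $2$, $2$ and $\infty$.

\begin{Theorem}[{\cite[Theorem 2]{FR}}]
\label{Theorem: main}
Let $K$ be a field and $f\in K[x]$ a tame polynomial of degree $d\ge 2$.
\begin{enumerate}[\normalfont(i)]
\item If $f$ has a euclidean orbifold of type $(2,2,\infty)$, then
$$\FPP(G_\infty(\Ksep,f,t))=\begin{cases}1/2&\text{if $d$ is odd,}\\ 1/4&\text{if $d$ is even.}\end{cases}$$
\item In every other case $\FPP(G_\infty(\Ksep,f,t))=0$.
\end{enumerate}
\end{Theorem}

The proof of (ii) in \cite{FR} has two halves. The first shows that so-called mixing groups have zero fixed-point proportion, by combining martingale convergence with an ergodic theory of self-similar groups. The second shows that $G$ is mixing. It uses Grothendieck's generators of the tame fundamental group, a recursion for their sections, a commutator trick and a case analysis of post-critical orbits. Radi has since extended this approach to many rational functions \cite{Radi}, again through martingales and inertia generators.

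The goal of this paper is to prove Theorem~\ref{Theorem: main} without any of these tools. We keep one idea of \cite{FR}, which is to examine how a level stabilizer acts on a subtree far below its level. For $H\le G$ and $v\in\TT$, let $H_v$ be the group induced on the subtree $\TT_v$ rooted at $v$ by the elements of $H$ fixing $v$. Let $\St_G(n)$ be the pointwise stabilizer of $\LL_n$. The first half is replaced by the following inequality:

\begin{Theorem}
\label{Theorem: bound}
Let $f\in K(x)$ be tame of degree $d\ge2$ and let $k\ge n\ge 1$. If $\St_G(n)_v=G_v$ for some $v\in\LL_k$, then $\FPP(G)\le d^{-n}$.
\end{Theorem}

The reason is simple. Almost every element of $G$ fixes at most one end. On the other hand, under the hypothesis, a random element of $\St_G(n)$ fixes on average at least $d^n\FPP(G)$ ends. To the best of our knowledge this argument is new.

For the second half, we follow the fixed field of $\St_G(n)_v$ as $v$ moves along an end. Its degree over $\Ksep(v)$ cannot increase, and once the degree is constant, its branch points are forced to pull back under $f$. This gives:

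\begin{Theorem}
\label{Theorem: exceptional}
Let $f\in K(x)$ be tame of degree $d\ge2$. If $\FPP(G)>0$, then there is a finite set $\Sigma\subset\PP^1(\overline K)$ such that
\begin{equation}
\label{equation: exceptional}
\#\Sigma\ge 2\quad\text{and}\quad f^{-1}(\Sigma)\subseteq\Sigma\cup C_f.
\end{equation}
If $f$ is a polynomial, then $\Sigma$ can be chosen with $\infty\notin\Sigma$.
\end{Theorem}

The closest earlier result is due to Adams. She showed, by a comparison of indices and Riemann-Hurwitz, that proper open subgroups stable under $H\mapsto H_v$ come from dynamical pullbacks \cite[Theorems 8 and 17]{Adams}; see also \cite[Proposition 2.5]{FR}. Our comparison of degrees is a variant of hers, for subgroups that need not be stable. As a by-product, the martingale hypothesis can be dropped from \cite[Theorem 7]{Radi}; see Remark~\ref{remark: pullbacks}.

Condition \eqref{equation: exceptional} is a slight weakening of the one defining the exceptional sets of Makarov and Smirnov \cite{MS}. It is classical that a polynomial with such a set in the affine line is conjugate to $\pm T_d$. We include the short proof of this, and the computation for $\pm T_d$, so that the proof of Theorem~\ref{Theorem: main} uses no result from the papers cited above.

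\subsection*{\textit{\textmd{Organization}}}

Theorem~\ref{Theorem: bound} is proved in Section~\ref{section: FPP} and Theorem~\ref{Theorem: exceptional} in Section~\ref{section: rational}. In Section~\ref{section: polynomials} we treat Chebyshev polynomials and deduce Theorem~\ref{Theorem: main}.

\subsection*{\textit{\textmd{Notation}}}

The extension $\overline K(t)/\Ksep(t)$ is purely inseparable, so passing to $\overline K$ changes neither $G$ nor its action on $\TT$. From now on, $K$ is algebraically closed. Groups act on the left, and $\st_G(v)$ is the stabilizer of a vertex $v$.

\section{Fixed-point proportion and level stabilizers}
\label{section: FPP}

In this section we describe the groups $H_v$ by Galois theory and then prove Theorem~\ref{Theorem: bound}.

\subsection{Restriction to a subtree}

For $v\in\LL_k$, the extension $K(v)/K(t)$ is separable of degree $\deg f^k=d^k$. Hence $G$ is transitive on the $d^k$ vertices of $\LL_k$.

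Put $\Omega_v:=K(\TT_v)$. This is a Galois extension of $K(v)$ contained in $\Omega_t$. Let $H=\Gal(\Omega_t/L)$ be a closed subgroup of $G$. The elements of $H$ fixing $v$ form the group $\Gal(\Omega_t/L(v))$, and restricting them to $\Omega_v$ gives
\begin{equation}
\label{equation: restriction}
H_v=\Gal\big(\Omega_v/(L(v)\cap\Omega_v)\big).
\end{equation}
In particular $G_v=\Gal(\Omega_v/K(v))$. As $v$ is transcendental over $K$, the $K$-isomorphism $K(t)\to K(v)$ with $t\mapsto v$ extends to an isomorphism $\Omega_t\to\Omega_v$. It identifies the action of $G$ on $\TT$ with that of $G_v$ on $\TT_v$. This is the well-known fractality of $G$; compare \cite[Theorem 7]{Adams}. Consequently
$$\FPP(G_v)=\FPP(G)=:\alpha.$$

\subsection{Counting fixed ends}

Let $F_v\subseteq\st_G(v)$ be the closed set of elements of $G$ that fix an end passing through $v$. If $H\le\st_G(v)$ is an open subgroup with $H_v=G_v$, then
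\begin{equation}
\label{equation: measure}
\mu(F_v\cap H)=\alpha\,\mu(H).
\end{equation}
Indeed, the restriction $H\to G_v$ is a continuous surjective homomorphism of compact groups, so it preserves Haar probability measure. The set $F_v\cap H$ is the preimage of the set of elements of $G_v$ fixing an end of $\TT_v$, which has measure $\alpha$.

The next lemma says that almost every element of $G$ fixes at most one end.

\begin{lemma}
\label{lemma: disjoint}
If $v,w\in\LL_k$ are distinct, then $\mu(F_v\cap F_w)=0$.
\end{lemma}

\begin{proof}
For $u\in\LL_k$, taking $H=\st_G(u)$ in \eqref{equation: measure} gives $\mu(F_u)=\alpha d^{-k}$. Therefore
$$\sum_{u\in\LL_k}\mu(F_u)=\alpha=\mu\Big(\bigcup_{u\in\LL_k}F_u\Big),$$
where the second equality is the definition of $\FPP(G)$. So the overlaps are null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: bound}]
Put $N:=\St_G(n)$ and $H:=N\cap\st_G(v)$. As $N$ fixes the ancestor of $v$ at level $n$, the $N$-orbit of $v$ has at most $d^{k-n}$ elements. Thus $\mu(H)\ge d^{n-k}\mu(N)$. By hypothesis $H_v=G_v$, so \eqref{equation: measure} gives
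$$\mu(F_v\cap N)=\mu(F_v\cap H)\ge\alpha\, d^{n-k}\mu(N).$$
Since $N$ is normal and $gF_vg^{-1}=F_{g(v)}$, the same bound holds at all $d^k$ vertices of $\LL_k$. By Lemma~\ref{lemma: disjoint},
$$\mu(N)\ge\sum_{w\in\LL_k}\mu(F_w\cap N)\ge\alpha\, d^n\mu(N).$$
As $\mu(N)>0$, we get $\alpha\le d^{-n}$.
\end{proof}

\section{Exceptional sets of rational functions}
\label{section: rational}

We first recall two textbook facts on ramification and apply them to the subfields of $\Omega_v$. Then we prove Theorem~\ref{Theorem: exceptional}.

\subsection{Ramification}

For a vertex $v$, we identify the places of $K(v)$ with $\PP^1(K)$ by means of the coordinate $v$. In a finite Galois extension $E/K(v)$, all places above a point $z$ have the same ramification index $r(z)$. We call $z$ a \textit{branch point} if $r(z)>1$. We shall use the following; see \cite[Sections 3.4, 3.5 and 3.9]{Stichtenoth}.

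\begin{itemize}
\item \textit{Abhyankar's lemma.} In the compositum of two finite separable, tamely ramified extensions of $K(v)$, the ramification index of a place over $K(v)$ is the least common multiple of the indices of its two restrictions.
\item \textit{Riemann-Hurwitz formula.} If $E/K(v)$ is a tamely ramified Galois extension of degree $m$ and $E$ has genus $\gamma$, then $2\gamma-2=-2m+\sum_z\big(m-m/r(z)\big)$.
\end{itemize}

\begin{lemma}
\label{lemma: ramification}
Let $v\in\LL_k$.
\begin{enumerate}[\normalfont(i)]
\item A non-trivial finite Galois extension $E/K(v)$ with $E\subseteq\Omega_v$ is tamely ramified. It has at least two branch points, and they all lie in $P_f$.
\item If $f$ is a polynomial, then $\infty$ is not a branch point of $K(\LL_k)/K(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For some $j\ge1$, the field $E$ lies in the compositum of the fields $K(u)$ with $f^j(u)=v$. The ramification indices of $K(u)/K(v)$ above $z$ are the numbers
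$$e_{f^j}(w)=\prod_{i=0}^{j-1}e_f(f^i(w)),\qquad f^j(w)=z.$$
They are not divisible by $\mathrm{char}(K)$, and they equal $1$ if $z\notin P_f$. By Abhyankar's lemma, $E/K(v)$ is tamely ramified with branch points in $P_f$. If it had degree $m$ and at most one branch point, Riemann-Hurwitz would give $-2\le-2m+(m-1)$, that is, $m=1$.

(ii) For every $u\in\LL_k$, the extension $K(u)/K(t)$ is totally ramified above $\infty$, with index $d^k$. By Abhyankar's lemma, the index of $K(\LL_k)/K(t)$ above $\infty$ is also $d^k$. Indices multiply in the tower $K(t)\subseteq K(v)\subseteq K(\LL_k)$, so the index of $K(\LL_k)/K(v)$ above $\infty$ is $1$.
\end{proof}

\subsection{Branch points along an end}

\begin{proof}[Proof of Theorem~\ref{Theorem: exceptional}]
Choose $n\ge 1$ with $d^{-n}<\FPP(G)$, and an end $t=t_0,t_1,t_2,\dots$ of $\TT$, so that $f(t_{k+1})=t_k$. Let $L:=K(\LL_n)$ be the fixed field of $\St_G(n)$. For $k\ge n$ put
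$$E_k:=L(t_k)\cap\Omega_{t_k}.$$
This is a finite Galois extension of $K(t_k)$, and $\St_G(n)_{t_k}=\Gal(\Omega_{t_k}/E_k)$ by \eqref{equation: restriction}. By Theorem~\ref{Theorem: bound} and the choice of $n$, we have $E_k\ne K(t_k)$.

We claim that $E_{k+1}\subseteq E_k(t_{k+1})$. Both fields lie in $\Omega_{t_k}$. An automorphism of $\Omega_{t_k}$ over $E_k(t_{k+1})$ belongs to $\St_G(n)_{t_k}$, so it is the restriction of some $g\in\St_G(n)$. This $g$ fixes $t_{k+1}$ and every element of $L$, hence every element of $E_{k+1}$. The claim follows, and it gives
$$[E_{k+1}:K(t_{k+1})]\le[E_k(t_{k+1}):K(t_{k+1})]\le[E_k:K(t_k)].$$
So the degrees $[E_k:K(t_k)]$ are constant from some $k_0\ge n$ on, and then
\begin{equation}
\label{equation: stable}
E_{k+1}=E_k(t_{k+1})\qquad(k\ge k_0).
\end{equation}

Let $B_k$ be the finite set of branch points of $E_k/K(t_k)$, and let $r_k(z)$ be the ramification index above $z$. By Lemma~\ref{lemma: ramification}(i), we have $B_k\subseteq P_f$ and $\#B_k\ge2$. For $k\ge k_0$, the field $E_{k+1}$ is the compositum of the tamely ramified extensions $K(t_{k+1})$ and $E_k$ of $K(t_k)$. Abhyankar's lemma yields
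$$e_f(z)\,r_{k+1}(z)=\lcm\big(e_f(z),\,r_k(f(z))\big)$$
for every $z\in\PP^1(K)$, and therefore
\begin{equation}
\label{equation: inclusions}
f^{-1}(B_k)\setminus C_f\ \subseteq\ B_{k+1}\ \subseteq\ f^{-1}(B_k).
\end{equation}
By the first inclusion, $\Sigma:=\bigcup_{k\ge k_0}B_k$ satisfies \eqref{equation: exceptional}.

Let us check that $\Sigma$ is finite. It lies in $P_f$, which is a union of finitely many forward orbits. By the second inclusion in \eqref{equation: inclusions}, every $z\in\Sigma$ has $f^j(z)\in B_{k_0}$ for some $j\ge0$. The terms of an infinite forward orbit are distinct, so from some term on they avoid the finite set $B_{k_0}$, and hence they avoid $\Sigma$. Thus each forward orbit meets $\Sigma$ in a finite set.

Lastly, $E_k\subseteq L(t_k)\subseteq K(\LL_k)$ for $k\ge n$. So if $f$ is a polynomial, then $\infty\notin\Sigma$ by Lemma~\ref{lemma: ramification}(ii).
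\end{proof}

The following remark is not needed for Theorem~\ref{Theorem: main}.

\begin{remark}
\label{remark: pullbacks}
Let $\lambda$ be a $K$-automorphism of $\overline{K(t)}$ with $\lambda(t_1)=t$. Suppose that a non-trivial finite Galois extension $M/K(t)$ inside $\Omega_t$ satisfies $\lambda(M(t_1))=M$. Then the corresponding cover of $\PP^1$ is isomorphic to its own pullback by $f$, i.e. $f$ is a \textit{dynamical pullback} in the sense of \cite{Radi}. Radi proved that $\FPP(G)>0$ forces $f$ to be a dynamical pullback, provided that the fixed-point process of $G$ is a martingale \cite[Theorem 7]{Radi}.

This proviso is unnecessary. In the proof above take $t_k=\lambda^{-k}(t)$, and put $M_k:=\lambda^k(E_k)\subseteq\Omega_t$ for $k\ge k_0$. These are tamely ramified Galois extensions of $K(t)$ of one fixed degree greater than $1$, with branch points in $\Sigma$. There are only finitely many such extensions, as the tame fundamental group of $\PP^1\setminus\Sigma$ is topologically finitely generated \cite[Expos\'e XIII, Corollaire 2.12]{SGA1}. By \eqref{equation: stable} we have $M_{k+1}=\lambda(M_k(t_1))$. So the sequence $(M_k)$ is eventually periodic, and the compositum $M$ of the fields in one period satisfies $\lambda(M(t_1))=M$.
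\end{remark}

\section{The polynomial case}
\label{section: polynomials}

It remains to identify the polynomials allowed by Theorem~\ref{Theorem: exceptional} and to compute their fixed-point proportion. These steps are classical; compare \cite{MS}, \cite[Propositions 1.2 and 8.4]{JonesAMS} and \cite[Lemmas 5.4 and 6.4]{FR}.

Throughout the section, $f\in K[x]$ is a tame polynomial and $C:=C_f\cap K$. By tameness, $f'$ has degree $d-1$ and vanishes to order $e_f(c)-1$ at each $c\in C$. Hence
\begin{equation}
\label{equation: critical count}
\sum_{c\in C}(e_f(c)-1)=d-1.
\end{equation}
Note also that $\infty\in P_f$ and $\nu_f(\infty)=\infty$.

\subsection{Orbifolds and Chebyshev polynomials}

\begin{lemma}
\label{lemma: orbifold}
If a finite set $\Sigma\subset K$ satisfies \eqref{equation: exceptional}, then $f$ has a euclidean orbifold of type $(2,2,\infty)$.
\end{lemma}

\begin{proof}
Counting preimages with multiplicity and using \eqref{equation: critical count}, we get
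$$d\cdot\#\Sigma=\sum_{z\in f^{-1}(\Sigma)}e_f(z)\le\sum_{z\in\Sigma\cup C}e_f(z)=\#(\Sigma\cup C)+d-1\le\#\Sigma+2(d-1).$$
As $\#\Sigma\ge2$, this forces $\#\Sigma=2$ and equality throughout. So $f^{-1}(\Sigma)$ is the disjoint union of $\Sigma$ and $C$, and $e_f(c)=2$ for all $c\in C$. After a visit to $C$, an orbit stays in $\Sigma$ and never returns to $C$. Hence $P_f\cap K\subseteq\Sigma$, and $\nu_f=2$ on $P_f\cap K$. A point of $\Sigma\setminus P_f$ would have $d^2>2$ distinct preimages under $f^2$, all of them in $\Sigma$, which is impossible. Thus $P_f=\Sigma\cup\{\infty\}$.
\end{proof}

\begin{lemma}
\label{lemma: Chebyshev}
If $f$ has a euclidean orbifold of type $(2,2,\infty)$, then $f$ is conjugate to $T_d$ or $-T_d$ by an affine map.
\end{lemma}

\begin{proof}
Write $P_f=\Sigma\sqcup\{\infty\}$. Then $\#\Sigma=2$, $f(\Sigma\cup C)\subseteq\Sigma$ and $\nu_f=2$ on $\Sigma$. It follows that $e_{f^n}(c)=2$ for all $c\in C$ and $n\ge1$. By the chain rule $\Sigma\cap C=\emptyset$, by \eqref{equation: critical count} we have $\#C=d-1\ge 1$, and by tameness $\mathrm{char}(K)\ne2$. After an affine conjugation we may assume that $\Sigma=\{2,-2\}$.

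The polynomial $f(x)^2-4$ has degree $2d$. It vanishes at $\pm2$, and doubly at each of the $d-1$ points of $C$. Therefore
$$f(x)^2-4=(x^2-4)\,h(x)^2$$
for some $h\in K[x]$. Putting $x=z+z^{-1}$, we see that
$$R(z):=\tfrac12\big(f(z+z^{-1})+(z-z^{-1})\,h(z+z^{-1})\big)$$
satisfies $R(z)R(z^{-1})=1$. So $R$ is a unit of $K[z,z^{-1}]$, that is, $R(z)=\varepsilon z^m$, and moreover $\varepsilon^2=1$. Then
$$f(z+z^{-1})=R(z)+R(z^{-1})=\varepsilon(z^m+z^{-m}).$$
Comparing degrees gives $|m|=d$, so $f=\varepsilon T_d$.
\end{proof}

\subsection{Fixed-point proportion}

\begin{proposition}
\label{proposition: Chebyshev}
If $f=\pm T_d$, then $\FPP(G)=1/(2\gcd(2,d))$.
\end{proposition}

\begin{proof}
Let $n\ge1$ and $D:=d^n$. Let $U$ be the group of $D$th roots of unity in $K$, which is cyclic of order $D$ by tameness. The identities $T_a\circ T_b=T_{ab}$ and $T_a(-x)=(-1)^aT_a(x)$ give $f^n=\varepsilon T_D$ with $\varepsilon=\pm1$. Choose $z$ with $\varepsilon(z^D+z^{-D})=t$. Then $\LL_n$ consists of the $D$ distinct elements
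$$x_\omega:=\omega z+(\omega z)^{-1},\qquad\omega\in U.$$
The extension $K(z)/K(t)$ has degree $2D$, so it is Galois, with the $2D$ automorphisms $z\mapsto\zeta z^{\pm1}$ for $\zeta\in U$. Its Galois group induces the same permutation group on $\LL_n$ as $G$ does.

The automorphism $z\mapsto\zeta z$ sends $x_\omega$ to $x_{\zeta\omega}$, so it fixes a vertex of $\LL_n$ if and only if $\zeta=1$. The automorphism $z\mapsto\zeta z^{-1}$ sends $x_\omega$ to $x_{(\zeta\omega)^{-1}}$, so it fixes one if and only if $\zeta$ is a square in $U$. Hence
$$\mu(\{g\in G: g\text{ fixes a vertex of }\LL_n\})=\frac{1}{2D}\Big(1+\frac{D}{\gcd(2,d)}\Big).$$
By K\"onig's lemma, these sets decrease to the set of elements fixing an end. Letting $n\to\infty$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem: main}]
Conjugating $f$ by an affine map $\ell$ replaces $\TT$ by $\ell(\TT)$ and $t$ by $\ell(t)$, which does not change $\FPP(G)$. So (i) follows from Lemma~\ref{lemma: Chebyshev} and Proposition~\ref{proposition: Chebyshev}. If $\FPP(G)>0$, then Theorem~\ref{Theorem: exceptional} and Lemma~\ref{lemma: orbifold} show that $f$ has a euclidean orbifold of type $(2,2,\infty)$. This proves (ii).
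\end{proof}

\end{document}
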